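\documentclass{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Trigonometric Solutions of the Graded Classical\\[1mm] Yang--Baxter Equation for the Basic Lie Superalgebras}
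\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.6cm

\begin{abstract}
\noindent Trigonometric solutions of the graded classical Yang--Baxter equation are the semiclassical limits of the $R$-matrices and Lax operators of supersymmetric lattice models. For simple Lie algebras they were classified by Belavin and Drinfeld, whose triples are known to be insufficient for superalgebras. Here they are classified for every simple basic classical Lie superalgebra, in both the untwisted and twisted cases. A solution is specified by a Cartan part, two simple root systems of an affine superalgebra, and one parameter for each defining relation whose weight is resonant with the Cartan part. The parameters obey finitely many inequalities but no equations, a fact which is deduced from the hard Lefschetz theorem. The case of $osp(m|n)$, where four kinds of relation occur, is worked out as an example.
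\end{abstract}

\section{Introduction}

Integrable models with both bosons and fermions are built from solutions of the $\mathbb Z_2$-graded Yang--Baxter equation with a spectral parameter. The usual source of such solutions is a quantum superalgebra. For $U_q[osp(m|n)]$, Dancer, Gould and Links \cite{DGL} computed the Lax operator recursively from its values on the simple roots, with a view to Baxterising it. The resulting spectral $R$-matrices appear in \cite{MDGL}, and for arbitrary Dynkin diagrams in \cite{HT}. All of these come from the standard coproduct. One would like to know which other supersymmetric solutions exist. At first order in the deformation parameter, this is the problem of classifying the solutions of the classical Yang--Baxter equation (CYBE).

For simple Lie algebras the trigonometric solutions were classified by Belavin and Drinfeld \cite{BD}, in terms of a Cartan part and an isometry between two pieces of an affine Dynkin diagram (see also \cite{AM}). Leites and Serganova \cite{LS} carried their method over to superalgebras and announced a complete list, and further solutions were studied in \cite{ZGB}. It later emerged that Belavin--Drinfeld triples do not account for everything. Karaali \cite{K1,K2} found a constant solution for $sl(2|1)$ which has no such description, and every constant solution of her kind gives a trigonometric one. The classification is recorded as open in \cite{BB}.

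In this paper the trigonometric solutions with Casimir residue are classified for all simple basic classical Lie superalgebras (Theorem \ref{main}). The guiding observation is that an arrow $\alpha\mapsto\beta$ of a Belavin--Drinfeld triple deforms one defining relation, namely the commutativity of two simple generators in the double. For a Lie algebra no other relation can be deformed. For a superalgebra many others can, including the extra Serre relations of degrees four and seven. We show that every solution comes from such deformations, and that all relations of suitable weight can be deformed simultaneously and independently.

Several ideas are taken from elsewhere. The analysis of the poles is that of \cite{BD}, and the treatment of the Cartan part follows Delorme \cite{De}. Fr{\o}nsdal \cite{Fr} interpreted Belavin--Drinfeld triples as deformations. A parallel role for the defining relations is known in the lifting theory of Nichols algebras, where it was verified case by case \cite{AGI}; see also \cite[Problem 10]{Le}. Our argument for the absence of obstructions is of Tian--Todorov type \cite{BK}. It rests on the description of Lie algebra homology by hyperplane arrangements, due to Schechtman and Varchenko \cite{SV} and to Khoroshkin and Varchenko \cite{KV}.

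Notation for loop superalgebras is fixed in Sect.~\ref{loop}. In Sect.~\ref{lag} a Cartan part and two simple systems are attached to each solution. These lead to an ansatz, which is solved in Sect.~\ref{ansatz} to give the classification. Two large families are made combinatorial in Sect.~\ref{families}. The orthosymplectic case is treated in Sect.~\ref{osp}, and Sect.~\ref{conc} is a summary. The geometric input is proved in the Appendix.

\section{The Loop Superalgebras}\label{loop}

Throughout, $\g$ is one of the simple complex Lie superalgebras
\[
sl(m|n)\ (m\neq n),\quad psl(n|n)\ (n\geq2),\quad osp(m|n),\quad D(2,1;a),\quad F(4),\quad G(3).
\]
We fix a non-degenerate even supersymmetric invariant form on $\g$, with Casimir tensor $\Omega$. Formulae are written for even elements and extend to odd ones by the sign rule. Subspaces are $\mathbb Z_2$-graded, and $\Lambda$ denotes the graded exterior algebra. A subspace is \emph{Lagrangian} if it equals its orthogonal complement.

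Let $\sigma$ be an automorphism of $\g$ which preserves the form and satisfies $\sigma^N=1$. Put $\zeta=e^{2\pi i/N}$, let $\g_k$ be the $\zeta^k$-eigenspace of $\sigma$, and set
\[
\LL=\bigoplus_{k\in\mathbb Z}\LL_k,\qquad \LL_k=\g_kz^k,\qquad (xz^k,yz^l)=\delta_{k+l,0}(x,y).
\]
We call $k$ the \emph{degree}. The even part $\kk$ of $\LL_0$ is reductive. We fix a triangular decomposition $\kk=\kk_-\oplus\h\oplus\kk_+$, and write $2\rho$ for the sum of the roots of $\kk_+$. The group generated by $\exp\ad\kk$ is denoted $G$.

The affine superalgebra $\hat\g$ is obtained from $\LL$ by adjoining the usual central element $\mathsf K$ and degree operator $\mathsf D$. When $\g=psl(n|n)$ and $\sigma$ lies in the identity component of $\mathrm{Aut}\,\g$, we realise $\g$ as a subquotient of $gl(n|n)$ to which $\sigma$ lifts. In that case we also adjoin, in degree zero, the identity matrix $\mathsf I$ and the grading element of $gl(n|n)$. Let $\hat\h$ be the enlarged Cartan subalgebra. The sum of the root spaces of $\hat\g$ is identified with $\h^\perp\subset\LL$.

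It is known that $\hat\g$ is a symmetrisable affine Kac--Moody superalgebra \cite{vdL,S1,S2}. By a \emph{simple system} we mean a base $\Pi$ for which all roots of sufficiently large degree are positive. We use the following standard facts.
\begin{itemize}
\item[(L1)] The roots in $\Pi$ are linearly independent, and $\hat\g=\n_-(\Pi)\oplus\hat\h\oplus\n_+(\Pi)$, where $\n_\pm(\Pi)$ is generated by simple root vectors $e_{\pm\alpha}$. The form on $\hat\g$ is non-degenerate. There are finitely many roots modulo the null root $\delta$, and $\delta$ involves every simple root.
\item[(L2)] For $\alpha\in\Pi$, an even or odd reflection gives another simple system. Its positive roots are those of $\Pi$ with $\alpha$, and $2\alpha$ if that is a root, replaced by their negatives.
\item[(L3)] An even root is either non-isotropic or a non-zero multiple of $\delta$.
\end{itemize}

By Hopf's formula, a minimal homogeneous set of defining relations for an algebra $\n$ such as $\n_\pm(\Pi)$ is the same as a homogeneous basis of $H_2(\n)$. Here the relation $\sum[x_i,y_i]=0$ corresponds to the cycle $\sum x_i\wedge y_i$. We fix such bases and call their elements \emph{relations}. Presentations of these algebras can be found in \cite{Y1,Y2,Z}, but the classification does not depend on their explicit form.

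\section{Solutions as Lagrangian Subalgebras}\label{lag}

\begin{definition}
A \emph{trigonometric solution} is a rational function $r(z)$ with values in the even part of $\g\otimes\g$, which has a simple pole at $z=1$ with residue a non-zero multiple of $\Omega$, and satisfies
\begin{gather}
[r_{12}(z),r_{13}(zw)]+[r_{12}(z),r_{23}(w)]+[r_{13}(zw),r_{23}(w)]=0,\label{cybe}\\
r_{21}(z^{-1})=-r(z).\label{unit}
\end{gather}
\end{definition}

\subsection{The Poles}

Let $\eta\neq0$ be a pole of $r$, with leading coefficient $(U\otimes1)\Omega$. The leading term of \eqref{cybe} at $z=\eta$ says that this tensor commutes with $r_{13}(\eta w)+r_{23}(w)$. Apply a linear functional to the third factor, and let $x$ and $x'$ be the elements obtained from $r(w)$ and $r(\eta w)$. Then
\[
\ad x'\circ U=U\circ\ad x .
\]
For generic $w$ the tensor $r(w)$ is non-degenerate, so $x$ is arbitrary. Thus $\ker U$ is an ideal, $U$ is invertible, and $x\mapsto x'$ is an automorphism independent of $w$. It follows that the non-zero poles form a finite group, of order $N$ say. Using \eqref{unit} we obtain
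\[
r(\zeta z)=(\sigma\otimes1)r(z)=(1\otimes\sigma^{-1})r(z),
\]
where $\sigma^N=1$ and $\sigma$ preserves $\Omega$. From now on $N$ and $\sigma$ are fixed, and $r$ is scaled to have residue $-\Omega/N$ at $z=1$.

Let $\Omega_k$ be the component of $\Omega$ in $\g_k\otimes\g_{-k}$. Then $r$ differs from $\sum_{k\geq0}\Omega_kz^k$ by a Laurent polynomial, so that
\begin{equation}\label{rf}
r(z)=\sum_k(f_k\otimes1)\Omega_k\,z^k,\qquad 0<|z|<1.
\end{equation}
Here $f=\bigoplus f_k$ is an even operator on $\LL$, with $f_k=1$ for $k\gg0$ and $f_k=0$ for $k\ll0$. Near infinity the function $\sum_{k\geq0}\Omega_kz^k$ has the expansion $-\sum_{k<0}\Omega_kz^k$. Hence \eqref{unit} is equivalent to $f+f^*=1$.

Give $\LL\oplus\LL$ the difference of the two forms, and put
\[
\lf=\{(fx,(f-1)x):x\in\LL\}.
\]
The condition $f+f^*=1$ says that $\lf$ is Lagrangian. The coefficients of \eqref{cybe} are the values of the trilinear form $([X,Y],Z)$ on $\lf$, so \eqref{cybe} says that $\lf$ is a subalgebra. We have recovered the usual dictionary:

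\begin{proposition}\label{dict}
Trigonometric solutions correspond bijectively to the graded Lagrangian subalgebras $\lf\subset\LL\oplus\LL$ which are complementary to the diagonal and satisfy $\lf_k=\LL_k\oplus0$ for $k\gg0$.
\end{proposition}

\subsection{The Cartan Part}

We first need a fact about ordinary Lie algebras. It is implicit in \cite{De}, but a short proof is available.

\begin{lemma}\label{even}
Let $\mathfrak r$ be a reductive Lie algebra with a non-degenerate invariant form, which is the vector space direct sum of isotropic subalgebras $\af$ and $\mathfrak b$. Let $p$ be the projection onto $\af$, and define $H\in\mathfrak r$ by $(H,x)=\tr(p\circ\ad x)$. Then $H$ normalises $\af$ and $\mathfrak b$, and is conjugate to the element dual to the sum of the positive roots.
\end{lemma}

\noindent\emph{Proof.} On $\af$ the functional $(H,\cdot)$ is the character $\tr_\af\ad$. Hence $H\perp[\af,\af]$, which means $[H,\af]\subset\af$. Exchanging $\af$ and $\mathfrak b$ only changes the sign of $H$.

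For the last claim we use induction on $\dim\mathfrak r$. Suppose $\af$ lies in a proper parabolic subalgebra $\pf$ with nilradical $\mathfrak u=\pf^\perp$. Then $\mathfrak u\subset\af$, and $p$ preserves the flag $\mathfrak u\subset\pf$. The images of $\af$ and $\mathfrak b\cap\pf$ give a decomposition of $\pf/\mathfrak u$ of the same kind, with element $\bar H$. For $x\in\pf$ we find
\[
(H,x)=\tr_{\mathfrak u}\ad x+(\bar H,\bar x).
\]
So $H\in\pf$, and by induction its image in $\pf/\mathfrak u$ is conjugate to the required element. That element is regular semisimple in $\mathfrak r$, so $H$ is conjugate to it too. The same applies if $\mathfrak b$ lies in a proper parabolic subalgebra.

Otherwise, Morozov's theorem shows that $\af$ and $\mathfrak b$ are each the sum of a semisimple and a central subalgebra. Then $\mathfrak r'=\af'\oplus\mathfrak b'$, where primes denote derived algebras, and it suffices to show $\mathfrak r'=0$. A simple ideal of $\af'$ is isotropic, so it projects non-trivially to at least two simple ideals of $\mathfrak r'$. All these projections are linearly independent, and $\dim\mathfrak r'=2\dim\af'$. Therefore $\af'$ is the fixed algebra of an involution $\theta$ which exchanges the simple ideals in pairs and reverses the sign of the form. Likewise $\mathfrak b'$ gives an involution $\theta'$.

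On each simple ideal the form is a multiple $a$ of the Killing form. Choose one number from each pair $\pm a$, and let $\mathfrak r^+$ be the sum of the corresponding ideals. If $\mathfrak r'\neq0$, the automorphism $\theta\theta'$ of the semisimple algebra $\mathfrak r^+$ fixes some $x\neq0$. Then $0\neq x+\theta x\in\af'\cap\mathfrak b'$, which is impossible. \qed

Apply this to the decomposition of $\kk\oplus\kk$ given by $\lf$ and the diagonal. The element obtained has the form $(H,H)$, where
\[
(H,x)=\tr_\kk(f\circ\ad x),\qquad x\in\kk .
\]
So $\ad H$ commutes with $f$ on $\kk$, and after conjugating $r$ by $G$ we may assume that $H$ is dual to $2\rho$. We then say that $r$ is in \emph{normal position}. In that case $f$ preserves the centraliser $\h$ of $H$. The restriction $\varphi=f|_\h$ satisfies $\varphi+\varphi^*=1$, and is called the \emph{Cartan part}.

Normal position can be recognised as follows. Suppose only that $f\h\subset\h$. Then $\lf=\tf_0\oplus\lf'$, where
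\[
\tf_0=\{(\varphi h,(\varphi-1)h):h\in\h\},\qquad \lf'\subset\h^\perp\oplus\h^\perp .
\]
No root of $\kk\oplus\kk$ vanishes on $\tf_0$, because these roots are non-isotropic. Since $[\tf_0,(H,H)]\subset\lf$, the component of $(H,H)$ in $\h^\perp\oplus\h^\perp$ lies in $\lf$. It is diagonal, hence zero, and so $H\in\h$.

Next, for $h\in\h$ the element $(h,0)$ is the sum of an element of $\tf_0$ and a diagonal element. Therefore $e^{\ad(h,0)}\lf$ is still complementary to the diagonal, and
\[
P(h)=\det\nolimits_{\kk_+\oplus\kk_-}\bigl(e^{\ad h}f+1-f\bigr)
\]
never vanishes. A finite sum of exponentials without zeros has a single term. Differentiating at $h=0$ gives $P(h)=e^{(H,h)}$. Now expand $P$ by rows. The coefficient of $e^{2\rho(h)}$ is the determinant formed from the positive rows of $f$ and the negative rows of $1-f$. Hence we have the following result.

\begin{proposition}\label{normal}
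Every trigonometric solution is $G$-conjugate to one in normal position, which is unique up to $\exp\ad\h$. A solution is in normal position if and only if $f\h\subset\h$ and $\lf'\cap(\kk\oplus\kk)$ projects isomorphically onto $(\kk_+,0)\oplus(0,\kk_-)$.
\end{proposition}

\subsection{The Two Simple Systems}\label{two}

Let $\DD=\hat\g\oplus\hat\g$, again with the difference of the two forms. Enlarge $\tf_0$ to a Lagrangian subspace $\tf\subset\hat\h\oplus\hat\h$ by adjoining $(\mathsf K,\mathsf K)$ and $(\mathsf D,\mathsf D)$, together with $(\mathsf I,0)$ and $(0,\mathsf I)$ if $\mathsf I$ is present. For a graded isotropic $\lf'$, the central terms in $[\lf',\lf']$ lie in $\tf$. So $\tf_0\oplus\lf'$ is a subalgebra of $\LL\oplus\LL$ exactly when $\tf\oplus\lf'$ is a subalgebra of $\DD$. We write $\lf$ for either.

An element $\gamma=(\mu,-\nu)$ of the root lattice of $\DD$ vanishes on $\tf$ if and only if
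\begin{equation}\label{res}
\boxed{\ \mu\circ\varphi+\nu\circ(1-\varphi)=0\ \text{ on }\h,\qquad \deg\mu=\deg\nu.\ }
\end{equation}
We call $\gamma$ \emph{resonant} if it is even and satisfies \eqref{res}. As $\tf$ is Lagrangian, resonant weights are isotropic and mutually orthogonal. By (L3), no resonant weight is a root of $\DD$.

Fix a total order $\succ$ on the root lattice of $\DD$, compatible with addition, such that the roots of $(\kk_+,0)\oplus(0,\kk_-)$ are $\succ0$. Let $\mathrm{in}(\lf)$ be the span of the components of highest weight of the elements of $\lf$. It is an isotropic subalgebra with the same dimension as $\lf$ in each degree, so it is Lagrangian. It is spanned by weight vectors, so
\[
\mathrm{in}(\lf)=\tf\oplus(\af,0)\oplus(0,\af'),
\]
where $\af$ and $\af'$ are subalgebras contained in $\h^\perp$. For each root $\alpha$, the space $\af_{-\alpha}$ is the annihilator of $\af_\alpha$. Also $\af\supset\LL_k$ for $k\gg0$.

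Choose a simple system $\Pi$ for which the codimension of $\n_+(\Pi)\cap\af$ in $\n_+(\Pi)$ is minimal. If $e_\alpha\notin\af$ for some $\alpha\in\Pi$, then $\af$ contains $e_{-\alpha}$ and $[e_{-\alpha},e_{-\alpha}]$. The reflection (L2) would then lower the codimension. Hence $\n_+(\Pi)\subset\af$, and equality follows by isotropy. In the same way $\af'=\n_-(\Pi')$ for a simple system $\Pi'$. Put
\[
\NN=\n_+(\Pi)\oplus\n_-(\Pi'),\qquad \NN^-=\n_-(\Pi)\oplus\n_+(\Pi').
\]
These are opposite nilpotent parts of the Kac--Moody superalgebra $\DD$. A non-zero element of $\lf'$ has its highest component in $\NN$, so it cannot lie in $\NN^-$. Comparing dimensions in each degree gives:

\begin{proposition}\label{graph}
For a solution in normal position there is a unique pair $\Pi,\Pi'$ with $\mathrm{in}(\lf)=\tf\oplus\NN$. The space $\lf'$ is the graph of a linear map $\NN\to\NN^-$.
\end{proposition}

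\section{An Ansatz for the Solutions}\label{ansatz}

We now take arbitrary $\Pi$, $\Pi'$ and $\varphi$ with $\varphi+\varphi^*=1$, and look for Lagrangian subalgebras of the form
\begin{equation}\label{ls}
\lf=\tf\oplus\{X+sX:X\in\NN\},
\end{equation}
where $s:\NN\to\NN^-$ is an even linear map preserving the degree.

\subsection{Constraints Arising from the Bracket}

The space \eqref{ls} is Lagrangian when the bilinear form $(sX,Y)$ on $\NN$ is skew. The invariant form identifies the cochains of $\NN$ with a completion of $\Lambda\NN^-$, so we may write
\[
s=\sum_\gamma s_\gamma,\qquad s_\gamma\in(\Lambda^2\NN^-)_{-\gamma}.
\]
The space \eqref{ls} is $\tf$-stable when only resonant $\gamma$ occur. Given this, it is a subalgebra if and only if $([\cdot,\cdot],\cdot)$ vanishes on the graph, that is,
\[
\sum_{\rm cyclic}(sX,[Y,Z])+\sum_{\rm cyclic}([sX,sY],Z)=0,\qquad X,Y,Z\in\NN .
\]

Two Chevalley--Eilenberg operators act on $\Lambda\NN^-$. The coboundary $d$ of $\NN$ is a derivation, and the boundary $\partial$ of $\NN^-$ is a second order operator. The first sum above is $ds$, and the second is $\frac12\partial(s\wedge s)-s\wedge\partial s$. Now $\partial s_\gamma\in\NN^-_{-\gamma}=0$, because a resonant weight is not a root. The constraint is therefore
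\begin{equation}\label{mc}
\boxed{\ ds+\tfrac12\,\partial(s\wedge s)=0.\ }
\end{equation}

\subsection{Solving the Recursion}

The relations of $\NN$ are those of $\n_+(\Pi)$, those of $\n_-(\Pi')$, and the \emph{links}
\[
[(e_\alpha,0),(0,e_{-\beta})]=0,\qquad\alpha\in\Pi,\ \beta\in\Pi'.
\]
A relation is called resonant if its weight is. There are finitely many of these. Indeed, apart from the links, the weight of such a relation has degree zero and is a sum of two roots of $\n_+(\Pi)$ or of $\n_-(\Pi')$.

Let $b$ and $b^*$ be the operators on $\Lambda\NN$ transpose to $d$ and $\partial$, so that $b$ is the boundary of $\NN$. For a resonant relation $S$, regarded as a cycle, put $c_S=\langle s,S\rangle$. We call $S$ and its weight \emph{active} if $c_S\neq0$. In a resonant weight $\gamma$ we then have
\begin{equation}\label{rec}
\boxed{\ \langle s_\gamma,S\rangle=c_S,\qquad\langle s_\gamma,by\rangle=-\langle o_\gamma,y\rangle,\qquad o_\gamma=\tfrac12\sum_{\gamma'+\gamma''=\gamma}\partial(s_{\gamma'}\wedge s_{\gamma''}),\ }
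\end{equation}
where $S$ runs over the relations of weight $\gamma$ and $y$ over $(\Lambda^3\NN)_\gamma$. Since $\gamma$ is not a root, every element of $(\Lambda^2\NN)_\gamma$ is a cycle. This space is thus the direct sum of the boundaries and the span of the relations. So \eqref{rec} determines $s$ from the numbers $c_S$, by induction on the height of $\gamma$.

It remains to see which values of the $c_S$ occur. The recursion can be continued at $\gamma$ precisely when $o_\gamma$ vanishes on all $3$-cycles. Write $\gamma=\gamma_0+\dots+\gamma_\ell$ as a sum of simple roots of $\NN$, with repetitions, and put
\[
\kappa(\gamma)=\sum_{j<k}(\gamma_j,\gamma_k)=\tfrac12(\gamma,\gamma)-\tfrac12\sum_j(\gamma_j,\gamma_j).
\]
The following is proved in the Appendix.

\begin{lemma}\label{hodge}
(i) If $\kappa(\gamma)\neq0$, then $\NN$ has no homology of weight $\gamma$.

(ii) If $\kappa(\gamma)=0$ and $y\in(\Lambda^3\NN)_\gamma$ satisfies $by=0$, there are $y_j\in(\Lambda^j\NN)_\gamma$ such that $\hat y=y+y_5+y_7+\cdots$ satisfies $(b+b^*)\hat y=0$.
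\end{lemma}

Choose the $c_S$ arbitrarily, and let $\Sigma$ be the semigroup generated by the active weights. By (i), $\kappa$ vanishes on the generators. It is additive on resonant weights, since these are mutually orthogonal. So $\kappa$ vanishes on $\Sigma$.

Suppose that $s$ has been constructed in all heights below that of $\gamma$, with weights in $\Sigma$, and call this partial sum $s'$. If $\gamma\notin\Sigma$ then $o_\gamma=0$, and we take $s_\gamma=0$. Now let $\gamma\in\Sigma$. As $d$ is a derivation, $\partial$ has second order and $\partial s'=0$, we have
\[
(d+\partial)e^{s'}=\bigl(ds'+\tfrac12\partial(s'\wedge s')\bigr)\wedge e^{s'} .
\]
The bracket on the right vanishes in lower heights. Hence the component of $(d+\partial)e^{s'}$ of weight $-\gamma$ is exactly $o_\gamma$. For a $3$-cycle $y$ of weight $\gamma$, part (ii) now gives
\[
\langle o_\gamma,y\rangle=\langle o_\gamma,\hat y\rangle=\langle e^{s'},(b+b^*)\hat y\rangle=0 .
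\]
So the recursion is never obstructed, and we have shown:

\begin{proposition}\label{free}
For every choice of complex numbers $c_S$, one for each resonant relation, there is a unique Lagrangian subalgebra \eqref{ls} with these parameters. The components $s_\gamma$ are polynomials in the $c_S$, and vanish unless $\gamma$ is a sum of active weights.
\end{proposition}

\subsection{Termination}

By Proposition \ref{dict} we need $\lf_k=\LL_k\oplus0$ for $k\gg0$. Since $s$ is skew, this says that $s$ is a finite sum. Let $\cf\subset\LL$ be the projection of $\lf$ to the second summand. It is a graded subalgebra containing $\LL_k$ for all $k\leq-M$, say, and $s$ is finite if and only if $\cf_k=0$ for $k\gg0$.

The adjoint module of $\g$ is irreducible. It has no odd endomorphism, since its zero weight space is even. So the operators $\ad y$ generate $\mathrm{End}\,\g$. Consequently every linear map $\g_i\to\g_j$ is a combination of non-empty products of at most $C$ operators $\ad y$, where each $y$ is an eigenvector of $\sigma$ and $C$ is a constant. Lift the elements $y$ to degrees $\leq-M$. We see that $\cf_k\neq0$ implies $\cf\supset\LL_l$ for all $l\leq k-C(M+N)$.

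Thus either $\cf_k=0$ for $k\gg0$, or $\cf=\LL$. As $\g$ is not nilpotent, $\LL_1,\dots,\LL_N$ generate a subalgebra of unbounded degree. The two cases are therefore distinguished in these degrees:

\begin{proposition}\label{term}
The sum $s$ is finite if and only if $\cf_k\neq\LL_k$ for some $k$ with $1\leq k\leq N$. If it is not finite, then $\cf=\LL$, and in particular $\varphi$ is invertible.
\end{proposition}

\subsection{The Classification}

Let $A,B:\NN\to\h^\perp$ be the two components of $X\mapsto X+sX$. The subalgebra $\lf$ is complementary to the diagonal if and only if $A-B$ is bijective. In that case
\begin{equation}\label{f}
\boxed{\ f=\varphi\ \text{ on }\h,\qquad f=A(A-B)^{-1}\ \text{ on }\h^\perp.\ }
\end{equation}

\begin{definition}
A \emph{datum} $(\varphi,\Pi,\Pi',c)$ consists of an operator $\varphi$ on $\h$ with $\varphi+\varphi^*=1$, two simple systems, and a number $c_S$ for each resonant relation. It is \emph{admissible} if
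\begin{itemize}
\item[(A1)] $\cf_k\neq\LL_k$ for some $k$ with $1\leq k\leq N$, and
\item[(A2)] $A-B$ is bijective in every degree.
\end{itemize}
It is \emph{reduced} if $\kk_+\subset\n_+(\Pi)\cap\n_+(\Pi')$ and every active weight is $\succ0$.
\end{definition}

When (A1) holds, $s$ is finite and (A2) is automatic outside finitely many degrees. It then amounts to the non-vanishing of finitely many determinants.

For a subalgebra \eqref{ls}, the equality $\mathrm{in}(\lf)=\tf\oplus\NN$ holds if and only if $s$ lowers the order $\succ$. By Proposition \ref{free}, this means that every active weight is $\succ0$. Given this, Proposition \ref{normal} shows that normal position is equivalent to $\kk_+\subset\n_+(\Pi)\cap\n_+(\Pi')$. So, by Proposition \ref{graph}, solutions in normal position correspond bijectively to reduced admissible data. Finally, $e^{\ad h}$ fixes $\varphi$, $\Pi$ and $\Pi'$, and rescales each $s_\gamma$. Together with Propositions \ref{dict} and \ref{term}, this proves the main result.

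\begin{theorem}\label{main}
Let $\g$ be a simple basic classical Lie superalgebra. Every trigonometric solution for $\g$ is, after scaling, of the form \eqref{rf} for some $N$ and $\sigma$. For each such pair the following hold.
\begin{itemize}
\item[(a)] Every admissible datum defines a trigonometric solution, by \eqref{rec}, \eqref{f} and \eqref{rf}.
\item[(b)] Every trigonometric solution is $G$-conjugate to the solution defined by a reduced admissible datum.
\item[(c)] Two reduced admissible data define $G$-conjugate solutions if and only if they have the same $\varphi$, $\Pi$ and $\Pi'$, and their parameters are related, for some $h\in\h$, by
\[
c_S\mapsto e^{(\nu-\mu)(h)}c_S,\qquad S\text{ of weight }(\mu,-\nu).
\]
\end{itemize}
\end{theorem}

\section{Two Explicit Families}\label{families}

In two situations admissibility can be read off from the diagrams. In this section $\g\neq psl(n|n)$, so an element of the root lattice of $\hat\g$ which vanishes on $\h$ is a multiple of $\delta$.

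\subsection{A Single Simple System}

Suppose that some node of $\Pi$ occurs in none of the $\mu$, as $(\mu,-\nu)$ runs over the active weights. By (L1) only finitely many roots omit this node. So $\lf_k=0\oplus\LL_k$ for $k\ll0$, and $s$ is finite. The same holds if the $\nu$ omit a node of $\Pi'$.

Now let $\Pi=\Pi'$, and identify $\NN$ with $\h^\perp$ by $(x,y)\mapsto x-y$. Then $A-B=1+\bar s$, where the part of $\bar s$ coming from $s_{(\mu,-\nu)}$ shifts weights by $\nu-\mu$. A power of $\bar s$ can have non-zero trace on $\LL_k$ only if some sum of active weights has the form $(\mu,-\mu)$. By \eqref{res}, such a $\mu$ is a non-zero multiple of $\delta$, and so involves every node. Hence $\bar s$ is nilpotent, and we obtain:

\begin{proposition}\label{single}
If $\Pi=\Pi'$ and the $\mu$ omit a node, the datum is admissible for all values of the active parameters, and $f=A\sum_{j\geq0}(-\bar s)^j$ on $\h^\perp$.
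\end{proposition}

\subsection{An Invertible Cartan Part}

Suppose $\varphi$ is invertible. Then so is $1-\varphi=\varphi^*$, and in \eqref{res} each of $\mu,\nu$ determines the other. So only links can be resonant. The active ones define an injection $\tau:\Gamma\to\Pi'$ on a subset $\Gamma\subset\Pi$, which preserves the parity and the form.

The assignment $e_{\pm\alpha}\mapsto c_\alpha^{\pm1}e_{\pm\tau\alpha}$, for suitably normalised root vectors, extends to an isometric isomorphism $\tau$ between the subalgebras which these vectors generate. Let $\Delta_\Gamma$ and $\Delta_{\tau\Gamma}$ be their root systems. Consider the span of the following:
\begin{itemize}
\item $\tf$ and the graph of $\tau$;
\item the $(x,0)$ with $x$ in a $\Pi$-positive root space outside $\Delta_\Gamma$;
\item the $(0,y)$ with $y$ in a $\Pi'$-negative root space outside $\Delta_{\tau\Gamma}$.
\end{itemize}
This is a Lagrangian subalgebra with the given parameters, so by uniqueness it is $\lf$. In particular, (A1) says that $\Gamma\neq\Pi$, which we now assume.

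The map $\tau:\Delta_\Gamma\to\Delta_{\tau\Gamma}$ divides the roots of $\hat\g$ into cycles and maximal strings, where a string may consist of a single root. A diagonal element of $\lf$ splits accordingly. A string supports such an element exactly when it begins with a $\Pi'$-negative root and ends with a $\Pi$-positive one.

If some cycle consists of even roots, then the even cyclic roots generate a semisimple Lie algebra. The automorphism $\tau$ of this algebra has a non-zero fixed vector, so (A2) fails.

Suppose instead that all cyclic roots are odd. They are then isotropic and mutually orthogonal, as otherwise a sum or difference of two of them would be an even cyclic root. Such roots in a system of finite type are linearly independent, apart from the pairs $\pm\beta$. The sum over a cycle vanishes on $\h$ by \eqref{res}, and is supported on $\Gamma$, so it is zero. Hence every cycle has the form $\beta\to\dots\to-\beta\to\dots\to\beta$, of length $2j$ say. Write $\tau^je_{\pm\beta}=a_\pm e_{\mp\beta}$. The form is skew on odd elements, so $a_+a_-=-1$. Thus $\tau^{2j}e_\beta=-e_\beta$, and the cycle supports no diagonal element. We have found:

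\begin{proposition}\label{inv}
A datum with invertible $\varphi$ is admissible if and only if $\Gamma\neq\Pi$, no cycle contains an even root, and no maximal string runs from a $\Pi'$-negative root to a $\Pi$-positive root.
\end{proposition}

For $\Pi=\Pi'$ these are the triples of Belavin and Drinfeld, and the odd cycles are an additional possibility. For instance, take $\varphi=\frac12$ and an isotropic root $\beta\in\Pi$ of degree zero. Let $\Pi'$ be the odd reflection of $\Pi$ at $\beta$, and put $\Gamma=\{\beta\}$ and $\tau\beta=-\beta$. Then $f$ has the eigenvalues $(1\pm i)/2$ on the odd part of $\LL$. In Proposition \ref{single} the same trace argument shows that only $0$ and $1$ occur there, so the second simple system is really needed.

\section{The Orthosymplectic Superalgebras}\label{osp}

Let $\g=osp(m|n)$, with vector module $V$, and let $\sigma$ be arbitrary.

\subsection{The Resonant Relations}

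We first show that if $s$ is finite, then the $\mu$ omit a node. Let $\cf^1$ be the projection of $\lf$ to the first summand. It contains $\LL_k$ for $k\gg0$, and its degrees are bounded below. If $xz^k\in\cf^1$ with $k<0$, then $\ad x$ is therefore nilpotent, and so $x$ is nilpotent on $V$. By the PBW theorem, the $\cf^1$-submodule $\mathcal U\subset V[z,z^{-1}]$ generated by $V[z]$ is bounded below in degree.

This module is stable under $\varphi\h$, whose orthogonal complement in $\h$ is isotropic. Distinct weights of $V$ of the same parity differ by a non-isotropic vector, so $\varphi\h$ separates them. Hence $\mathcal U$ is $\h$-stable. Its stabiliser $\pf$ in $\LL$ is thus a proper subalgebra spanned by weight vectors, and contains $\cf^1$. So $\pf$ contains $\h$, $\n_+(\Pi)$ and the first component of $s\NN$.

Let $J=\{\alpha\in\Pi:e_{-\alpha}\in\pf\}$, which is a proper subset of $\Pi$. We claim that all negative roots of $\pf$ are supported on $J$. If not, take $0\neq x\in\pf$ of weight $-\beta$ with $\beta$ a minimal counterexample. By minimality $[e_\alpha,x]=0$ for $\alpha\in J$. Some other $[e_\alpha,x]$ is non-zero, so $\beta$ is the sum of one node outside $J$ and some nodes in $J$. But then the root space of $\beta$ is spanned by brackets with the $e_\alpha$, $\alpha\in J$, and $x$ is orthogonal to it. This is a contradiction.

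Hence the $\mu$ are supported on $J$. The same reasoning applies to the $\nu$.

Now make a single resonant relation active, other than a link. Then all the $\mu$ or all the $\nu$ vanish, so $s$ is finite. It follows that the relation is supported on a proper subdiagram, whose components are of finite $gl$ or $osp$ type. The relations for those diagrams are listed in \cite{Y1,Z}, and we need the ones of even isotropic weight.

For adjacent nodes with $\alpha_i$ non-isotropic, the weight of the Serre relation has square length $(\alpha_j,\alpha_j)+(1-a_{ij})(\alpha_i,\alpha_i)$, which is non-zero. The extra relations involving a short root, and the relation of degree six, also have non-isotropic weight. The cubic relation for a triangle has isotropic weight only when that weight is odd. What remains is shown in Table \ref{tab}, where $e_i=e_{\alpha_i}$.

\begin{table}[ht]
\caption{The relations which can be resonant for $osp(m|n)$. The last three may lie in either summand of $\NN$.}\label{tab}
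\centering\smallskip
\begin{tabular}{|p{4.9cm}|p{5.3cm}|p{3.1cm}|}
\hline
Relation & Conditions & Weight\\
\hline
$[(e_\alpha,0),(0,e_{-\beta})]$ & equal parity, $(\alpha,\alpha)=(\beta,\beta)$ & $(\alpha,-\beta)$\\[1mm]
$[e_\alpha,e_\beta]$ & equal parity, $(\alpha,\beta)=0$, $(\alpha,\alpha)=-(\beta,\beta)$; $\alpha=\beta$ allowed & $\alpha+\beta$\\[1mm]
$[e_2,[e_1,[e_2,e_3]]]$ & a diagram of $gl(2|2)$ with $\alpha_2$ isotropic & $\alpha_1+2\alpha_2+\alpha_3$\\[1mm]
$[[e_1,[e_2,e_3]],[[e_2,e_3],[e_3,e_4]]]$ & the diagram $\delta_1-\varepsilon_1$, $\varepsilon_1-\varepsilon_2$, $\varepsilon_2-\delta_2$, $2\delta_2$ of $osp(4|4)$ & $\alpha_1+2\alpha_2+3\alpha_3+\alpha_4$\\
\hline
\end{tabular}
\end{table}

None of these relations is redundant. This is clear in degree two. In degree four the spaces $\Lambda^2,\Lambda^3,\Lambda^4$ have dimensions $2,2,1$, and $b$ is injective on $\Lambda^4$, so $H_2\neq0$.

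For degree seven, write the odd part of $osp(4|4)$ as $E\otimes E'\otimes(F_+\oplus F_-)$. Here $E,E'$ are the doublets of $so(4)=sl(E)\oplus sl(E')$, and $F_\pm$ have the weights $\pm\delta_1,\pm\delta_2$. Let $t\in sp(4)$ act by $\pm1$ on $F_\pm$, and identify $E$ with $F_\pm$ as modules over a diagonal $sl(2)$. The following is a Lagrangian subalgebra of the even part: the sum of this $sl(2)$, the nilradical $S^2F_+\subset sp(4)$, and the span of $e'$ and $h'+t$, where $e',h'\in sl(E')$ are standard generators. It preserves the Lagrangian subspace
\[
\bigl(S^2E\otimes E'\bigr)_+\oplus\bigl(\Lambda^2E\otimes E'\bigr)_-
\]
of the odd part. By invariance of the form, the two together make a Lagrangian subalgebra of $osp(4|4)$. Choose the identification so that the diagonal $sl(2)$ contains $e_{\varepsilon_1+\varepsilon_2}+e_{\delta_2-\delta_1}$. The subalgebra is then a graph over the positive part for the diagram in the last row, with $s$ non-zero of weight $\gamma=\delta_1+\varepsilon_1+\varepsilon_2-\delta_2$. This $s$ is a cocycle, and is not a coboundary since $\gamma$ is not a root.

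With Proposition \ref{single}, this gives the following result.

\begin{proposition}
For $\g=osp(m|n)$ the resonant relations are exactly the entries of Table \ref{tab} whose weights satisfy \eqref{res}. Condition (A1) holds if and only if the $\mu$ omit a node of $\Pi$. When $\Pi=\Pi'$, it implies (A2).
\end{proposition}

Only the first row of the table is visible in a Belavin--Drinfeld triple. Karaali's solution \cite{K2} for $sl(2|1)\cong osp(2|2)$ comes from the second row with $\alpha=\beta$, used once in each summand.

\subsection{A Deformed Lax Operator}

The simplest of the extra parameters is easy to quantise, as we now illustrate. Let $e$ be the odd simple generator of $U_q[osp(m|n)]$ in \cite{DGL}, and $h$ the corresponding Cartan element. Then
\[
e^2=0,\qquad[h,e]=0,\qquad\Delta(e)=q^{h/2}\otimes e+e\otimes q^{-h/2}.
\]
Choose a Cartan element $k$ with $[k,e]=e$. After the diagonal twist $\mathcal F=q^{(k\otimes h-h\otimes k)/2}$ of \cite{Re}, the element $e$ is primitive. Therefore $\mathcal J=\exp(c\,e\otimes e)=1+c\,e\otimes e$ is a further twist, and $\mathcal J_{21}=\mathcal J^{-1}$.

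Both twists have degree zero in $U_q[osp(m|n)^{(1)}]$. If $R(z)$ is the spectral Lax operator on $V\otimes W$ for an affinisable module $W$, it follows that
\[
R_c(z)=(1-c\,e\otimes e)\,\mathcal F^{-1}R(z)\,\mathcal F^{-1}(1-c\,e\otimes e)
\]
is again a Lax operator. It satisfies the Yang--Baxter equation on $V\otimes V\otimes W$, with the $R$-matrix given by the same formula for $W=V$. For $c$ of order $q-1$, its classical limit contains the term in $e\otimes e$ produced by the second row of Table \ref{tab}.

\section{Conclusion}\label{conc}

We have classified the trigonometric solutions of the graded CYBE for all simple basic classical Lie superalgebras, up to constant inner automorphisms commuting with $\sigma$. Each solution is computed by a finite linear recursion from a Cartan part, two simple systems and one parameter per resonant relation. The only restrictions on these data are (A1) and (A2). They were made combinatorial for the two families of Sect.~\ref{families}; in general (A2) is the non-vanishing of finitely many determinants. For $osp(m|n)$ all possible resonant relations were listed.

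Rational and elliptic solutions have not been considered, and only one of the new parameters has been quantised. Finding the Lax operators attached to the extra Serre relations would give further supersymmetric integrable models.

\appendix
\section{Proof of Lemma \ref{hodge}}

\subsection{Reduction to an Arrangement}

Let $\tilde\NN^\pm$ be the free Lie superalgebras on the simple generators of $\NN$ and $\NN^-$. The invariant pairing gives a map $\Lambda\tilde\NN^+\to(\Lambda\tilde\NN^-)^*$ with image $\Lambda\NN$. The operator $b$ is induced from the source, and $b^*$ from the target.

Write $\gamma=\gamma_0+\dots+\gamma_\ell$ and $a_{jk}=(\gamma_j,\gamma_k)$. Make the same construction for $\ell+1$ distinct \emph{even} generators with the matrix $(a_{jk})$, and let $\mathcal C$ be the part of the image which is linear in each generator. Let $\mathfrak S$ be the group of permutations $w$ with $\gamma_{w(j)}=\gamma_j$. Let $\chi(w)$ be the sign of the permutation induced on the indices $j$ with $\gamma_j$ odd.

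Substituting the actual generators identifies $(\Lambda\tilde\NN^\pm)_{\pm\gamma}$ with the $\chi$-coinvariants of the multilinear chains. Now evaluate the pairing of two monomials $x,y$ using invariance and the relations between opposite generators. The result is a sum over the ways of matching their letters. The matching $w$ contributes the multilinear pairing of $x$ with $wy$, times the Koszul sign $\chi(w)$, up to an overall sign. Hence $(\Lambda\NN)_\gamma$ is the $\chi$-isotypic component of $\mathcal C$, compatibly with $b$ and $b^*$. It therefore suffices to prove the lemma for $\mathcal C$.

Consider the hyperplanes $x_j=x_k$ in $W=\C^{\ell+1}/\C(1,\dots,1)$. A hyperplane $H$ has an equation $g_H$ and the weight $a_H=a_{jk}$. Put $\omega=\sum a_H\,d\log g_H$, and let $\iota$ be contraction with the Euler field.

For a flat $X$ of codimension $p$, let $\nu_X$ be a non-zero constant $p$-form pulled back from $W/X$. Let $V_X$ be the span of the fractions $1/(g_{H_1}\cdots g_{H_p})$ with $H_1\cap\dots\cap H_p=X$. For a flat $Y$ of codimension one in $X$, let $\omega_{XY}$ be the part of $\omega$ with $H\cap X=Y$. Define $I_X\subset V_X$ recursively by
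\[
I_W=\C,\qquad I_Y\nu_Y=\sum_X\omega_{XY}\wedge I_X\nu_X .
\]
The elements of $I=\bigoplus I_X\nu_X$ are the \emph{flag forms}. We use the following theorem of Schechtman and Varchenko \cite[Sects.~2, 3, 5, 6]{SV}.

\medskip\noindent\emph{There is an isomorphism $\mathcal C\cong I$ taking $k$-chains to forms of degree $\ell+1-k$. Up to signs depending only on $k$, it takes $b$ to $\omega\wedge$ and $b^*$ to $\iota$.}\medskip

The anticommutator of $\iota$ and $\omega\wedge$ is $\sum a_H=\kappa(\gamma)$, which proves (i). For (ii), we must show that when $\sum a_H=0$, every $y\in I^{\ell-2}$ with $\omega\wedge y=0$ can be completed by forms of degrees $\ell-4,\ell-6,\dots$ to an element killed by $\omega\wedge{}+\iota$. Signs and non-zero multiples of $\omega$ can be absorbed by rescaling the components.

\subsection{The Minimal Extension}

Flag forms compute intersection cohomology by \cite{KV}. We need this compatibly with $\iota$, so we include a proof. For the standard facts on $\mathcal D$-modules we refer to \cite{HTT}. In this subsection $\sum a_H$ is arbitrary, and everything applies equally to the arrangement in $W/Z$ formed by the hyperplanes containing a flat $Z$.

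Let $U$ be the complement of the hyperplanes, and $\Phi=\prod g_H^{\epsilon a_H}$, where $\epsilon$ lies outside a countable set. Let $\mathcal D$ be the Weyl algebra of $W$, and let $M\subset\mathcal O(U)\Phi$ be the $\mathcal D$-module generated by all the $I_X\Phi$.

Take $v\in I_X$. If a linear form $g$ vanishes on $X$, then $gv\,\nu_X=dg\wedge\iota(v\nu_X)$. If $\xi\in X$, then $\partial_\xi(v\Phi)=\epsilon\sum_Y\omega_{XY}(\xi)v\Phi$. Hence
\begin{equation}\label{quiver}
g\,I_X\Phi\subset\sum_{X'\supset X}I_{X'}\Phi,\qquad\partial_\xi\,I_X\Phi\subset\sum_{Y\subset X}I_Y\Phi,
\end{equation}
where the inclusions of flats have codimension one. Choose a complement to $X$ in $W$. Let $P_X\subset\mathcal D$ be the polynomial algebra generated by the linear forms vanishing on this complement and the derivatives along it.

\medskip\noindent\emph{Step 1: $M=\bigoplus_XP_X\otimes I_X\Phi$.} These spaces span $M$, by \eqref{quiver} and induction on the degree of an operator. For independence we use the larger spaces $V_X$. In each bounded degree independence is an open condition on $\epsilon$, so it is enough to treat $\epsilon=0$ (compare \cite{BV}).

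Let $\mathcal O_p$ be the span of the fractions whose denominators involve forms $g_H$ of rank at most $p$. For $\codim X=p$, the space $V_X$ is killed modulo $\mathcal O_{p-1}$ by the operators $g$ and $\partial_\xi$ above. So there is a map
\[
\bigoplus_{\codim X=p}\mathcal B_X\otimes V_X\to\mathcal O_p/\mathcal O_{p-1},
\]
where $\mathcal B_X\cong P_X$ is the module of delta functions on $X$. These modules are simple and pairwise non-isomorphic, so the kernel is $\bigoplus\mathcal B_X\otimes(V_X\cap\mathcal O_{p-1})$.

Restrict to a small $p$-dimensional ball transverse to $X$ at a generic point. Each fraction in $\mathcal O_{p-1}$, multiplied by $\nu_X$, is regular off an arrangement of rank less than $p$, and so is exact. By Brieskorn's theorem \cite{OT}, no non-zero form in $V_X\nu_X$ is exact. Hence the kernel vanishes.

\medskip\noindent\emph{Step 2: $M$ is the minimal extension $M'$ of $\mathcal O(U)\Phi$.} Certainly $M'\subset M$. Filter $M$ by the order of operators, and then by $\codim X$. Step 1 and \eqref{quiver} show that its characteristic cycle is $\sum\dim I_X\,[T^*_XW]$.

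Near a generic point of $X\neq0$, the module $M'$ is analytically the pull-back of the minimal extension for the arrangement in $W/X$. By induction on $\dim W$, it has the same multiplicity as $M$ along $T_X^*W$. So $M/M'$ is supported at the origin, and the Euler operator acts on it with integer eigenvalues $\leq-\dim W$.

On $I_X\Phi$ the eigenvalue is $\epsilon\sum a_H-\codim X$. For $X\neq0$ this is not of that form, so $I_X\Phi\subset M'$. Finally, $I_0\Phi$ is spanned by the $\partial_\xi(v\Phi)$ with $v\in I_X$, where $X$ is a line and $\xi\in X$. Thus $M=M'$.

\subsection{The Lefschetz Argument}

Now let $\sum a_H=0$. Let $K$ be the part of the de Rham complex $M\otimes\Lambda W^*$ of Euler weight zero, with differential $\nabla$. The other weights are acyclic, and on $K$ the operators $\nabla$ and $\iota$ anticommute. The inclusion $I\Phi\subset K$ respects $\iota$, and takes $\epsilon\omega\wedge$ to $\nabla$.

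\medskip\noindent\emph{Step 3: this inclusion is a quasi-isomorphism.} Let $F_kM$ be generated from the $I_X\Phi$ by operators of total degree at most $k$ in the coordinates and derivatives. By Step 1 and \eqref{quiver},
\[
\mathrm{gr}\,M=\bigoplus_X\C[T^*_XW]\otimes I_X .
\]
Filter the $p$-forms by $F_{k+p}M$. This filtration is exhaustive and bounded below. The graded complex is the Koszul complex of the symbols of the derivatives, with cohomology
\[
\bigoplus_X\C[X]\otimes\Lambda X^*\otimes I_X\nu_X .
\]
Here the Euler weight is the polynomial degree plus the degree in $\Lambda X^*$. The part of weight zero is exactly $I$, which proves the claim.

\medskip
Let $\check K$ be the weight zero part of the \v Cech--de Rham complex of $M$ on $W\setminus\{0\}$, for the cover by the complements of the coordinate hyperplanes. By Step 2 and the cone formula for intersection cohomology, $H^j(K)\to H^j(\check K)$ is bijective for $j\leq\ell-1$.

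The subcomplex $Q=\ker\iota\subset\check K$ computes the intersection cohomology of $\mathbb P(W)$ with coefficients in the rank one local system defined by $\Phi$. There is an exact sequence
\[
0\to Q\to\check K\stackrel{\iota}{\to}Q[-1]\to0,
\]
whose connecting map is, up to sign, multiplication by the hyperplane class. The hard Lefschetz theorem holds for the minimal extension of any irreducible local system on an open subset of a projective variety \cite{Mo}. So this map is injective on $H^j(Q)$ for $j<\ell-1$. With $p=\ell-2$, it follows that every class in $H^p(\check K)$ has a representative killed by $\iota$.

For a complex $C$ with anticommuting operators $\nabla$ and $\iota$, let $\widetilde C$ be the complex with $\widetilde C^j=C^j\oplus C^{j-2}\oplus\cdots$ and differential $\nabla+\iota$. The cone of $I\Phi\to\check K$ has no cohomology in degrees $\leq p$. Filtering by the summands, the same is true after applying this construction. Hence the induced map of the enlarged complexes is surjective on $H^p$.

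Let $y\in I^p$ be closed, and choose a representative of its class in $\check K$ which is killed by $\iota$. This representative is a cocycle for $\nabla+\iota$. It is therefore cohomologous to a cocycle $y'+y'_{p-2}+\cdots$ with components in $I$. Then $y'$ and $y$ have the same class in $H^p(\check K)$, so $y-y'=\nabla u$ with $u\in I^{p-1}$. Adding $(\nabla+\iota)u$ gives a cocycle whose top component is $y$. This proves (ii). \qed

\end{document}
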